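# Energy modulation in the noise subspace: high-SNR noncoherent MIMO capacity and a counterexample to the Shamai–Marzetta conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the high-SNR capacity of the noncoherent Rayleigh block-fading channel, up to a vanishing term, in all cases left open by Zheng–Tse and Yang–Durisi–Riegler. Two new terms appear: a log log SNR term for odd coherence times, and a variational constant earned by signals sent at the noise level. We then disprove the 2002 conjecture of Shamai and Marzetta that $T$ users suffice to maximize sum capacity when the coherence time is $T$.

## 1. Problems and results

Consider the block-memoryless channel
$$Y=XH+Z,\qquad X\in\mathbb C^{T\times M},\qquad \mathbb E\|X\|_F^2\le T\rho,$$
with coherence time $T\ge2$ and $N$ receive antennas. The entries of $H$ and $Z$ are independent $\mathcal{CN}(0,1)$ variables, unknown at both ends. Logarithms are natural.

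The MIMO capacity is $C_M(\rho)=T^{-1}\sup I(X;Y)$. If the columns of $X$ belong to $M$ separate users, the sum capacity is $R_M(\rho)=T^{-1}\sup I(X;Y\mid Q)$, where the columns are independent given a finite time-sharing variable $Q$.

### Previous results

**MIMO capacity.** Marzetta and Hochwald [1] proved that $C_M=C_T$ for $M\ge T$. Zheng and Tse [2] found the pre-log $M^*(1-M^*/T)$, where $M^*=\min(M,N,\lfloor T/2\rfloor)$. They also found the constant term when $T\ge\min(M,N)+N$. Yang, Durisi and Riegler [3] found the constant term when $M\le\min(N,\lfloor T/2\rfloor)$.

These results cover $\min(M,N)\le T/2$. For $\min(M,N)>T/2$, to my knowledge, no expansion up to $o(1)$ was known. The remainder after the pre-log term is commonly stated to be $O(1)$, for example in [3, eq. (1)] and [5, eq. (2)].

**Sum capacity.** Shamai and Marzetta [4] proved that one user suffices when $T=1$. They conjectured that, for every $T>1$, the maximum sum capacity is achieved by at most $T$ users. The conjecture is restated in [5, 6, 7]. I know of no earlier proof or counterexample.

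### New results

Put
$$m=\lfloor T/2\rfloor,\quad r=\lceil T/2\rceil,\quad \varepsilon=r-m,\quad s=\frac{NT\rho}{mr},\quad \ell=\log s .$$
With $\psi$ the digamma function, define
$$c=\sum_{i=1}^r\Big[N\psi(N-i+1)-N-\log\big((N-i)!\,(T-i)!\big)\Big]+\sum_{i=1}^m\log\big((m-i)!\,(r-i)!\big).$$
Let $X'\to Y'$ be the same channel with $(T,M,N)$ replaced by $(m,M-r,N-r)$ and with no power constraint. Define
$$\mathcal W=\sup\Big\{I(X';Y')-r\,\mathbb E\log\det(I+X'X'^*)\Big\},$$
over inputs for which the expectation is finite. This constant does not depend on $\rho$.

**Theorem 1.** If $\min(M,N)\ge r$, then as $\rho\to\infty$,
$$T\,C_M(\rho)=mr\log\frac{NT\rho}{mr}+\varepsilon\log\log\rho+c+\mathcal W+o(1).$$
If $\min(M,N)=r$, then $\mathcal W=0$. Otherwise $0<\mathcal W<\infty$. If $M\ge T$, then as $N\to\infty$,
$$\mathcal W=\frac{m^2}{2}\log\frac Ne-\frac m2\log2\pi+\sum_{j=1}^m\log\frac{(j-1)!\,(r-j)!}{(T-j)!}+o(1).\tag{1}$$

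Thus the commonly stated $O(1)$ remainder is incorrect when $T$ is odd and $\min(M,N)>T/2$. For even $T$ and $M=T/2$, the formula agrees with [3, Theorem 1].

**Theorem 2.** The Shamai–Marzetta conjecture is false. For $T\in\{2,3\}$ there are $\gamma>0$ and $N_0$ such that, for every $N\ge N_0$,
$$\liminf_{\rho\to\infty}\big[R_{T+1}(\rho)-R_T(\rho)\big]\ge\gamma/\sqrt N .$$

The bound on $R_T$ allows arbitrary input laws, power allocations and time sharing. The theorem also holds under equal per-user power constraints, because the users can rotate their roles.

I do not obtain an explicit $N_0$, a closed form for positive $\mathcal W$ at finite $N$, or the status of the conjectured equality for $T\ge4$.

### The idea

Gómez-Cuba [8] analyzes the single-antenna-transmitter channel by separating the information in the input's *energy* from the information in its *shape*. Shape carries the dominant rate, while an $N$-antenna receiver resolves energy at scale $N^{-1/2}$.

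A similar separation appears here across eigenmodes. Strong modes carry shape information. They leave a subspace that would normally contain only noise, and weak signals can use it. For $T=2,3$ this subspace is a line, so only energy modulation is possible there.

A weak user does not know the line. The energy it delivers, averaged over the line's direction, therefore has a nonincreasing density. Two weak users escape this restriction, and the difference matters at scale $N^{-1/2}$.

We also use the singular-value coordinates of [2], the matrix Beta input of [3], and the log-uniform energy law and duality method of [9].

## 2. Tools

The *log-spectrum* of a positive semidefinite matrix lists the logarithms of its nonzero eigenvalues in decreasing order. An input is *isotropic* if its law is invariant under left multiplication by unitary matrices. We write $\Rightarrow$ for convergence in law and $C$ for constants that may change between lines.

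Let $p=\min(T,N)$ and $\Sigma=I+XX^*$. Let $t\in\mathbb R^T$ and $y\in\mathbb R^p$ be the log-spectra of $\Sigma$ and $YY^*$. Put
$$a_i=T+1-2i,\qquad b_i=a_i+N,$$
$$L(y)=2\sum_{i<j}\log(1-e^{y_j-y_i})\le0,\qquad K_{T,N}=\prod_{i=1}^p(T-i)!\,(N-i)!.$$
By the complex Wishart formula [10], when $X=0$ the density of $y$ on $y_1>\dots>y_p$ is
$$K_{T,N}^{-1}\exp\Big(b\cdot y+L(y)-\sum_i e^{y_i}\Big).\tag{2}$$
Equivalently, $Y\mapsto y$ maps Lebesgue measure to $\pi^{TN}K_{T,N}^{-1}e^{b\cdot y+L(y)}dy$.

Let $\tilde Y=VY$, with $V$ an independent Haar unitary matrix, and put $\Delta(X)=D(P_Y\|P_{\tilde Y})$. This vanishes for isotropic inputs.

**Lemma 1.** If $\mathbb E\sum t_i<\infty$, then
$$I(X;Y)+\Delta(X)=h(y)+\mathbb E\Big[b\cdot y+L(y)-N\sum_{i=1}^T t_i\Big]-TN-\log K_{T,N}.\tag{3}$$
The density of $y$ has the form $f(y)e^{b\cdot y+L(y)}$, with $f$ nonincreasing in each coordinate.

*Proof.* The density of $\tilde Y$ at a matrix $Y_0$ is
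$$\pi^{-TN}\,\mathbb E\big[(\det\Sigma)^{-N}\exp(-\operatorname{tr}V\Sigma^{-1}V^*Y_0Y_0^*)\big].$$
It depends only on the eigenvalues of $Y_0Y_0^*$ and is nonincreasing in each. This gives the last assertion, and also $h(\tilde Y)=h(Y)+\Delta(X)$. Changing variables,
$$h(\tilde Y)=h(y)+\mathbb E[b\cdot y+L(y)]+TN\log\pi-\log K_{T,N}.$$
Subtract $h(Y\mid X)=TN\log(\pi e)+N\,\mathbb E\sum t_i$. ∎

### Separating the modes

From now on $N\ge r$. In an eigenbasis of $\Sigma$ we have $Y=\operatorname{diag}(e^{t_i/2})\,G$, where $G$ is standard Gaussian and independent of $X$.

Divide the rows into three blocks: $\{1,\dots,m\}$, $\{m+1,\dots,r\}$ and $\{r+1,\dots,T\}$. The middle block is empty for even $T$. Superscripts $(1),(2),(3)$ denote the corresponding parts of a vector.

Project each block of $G$ off the rows of the preceding blocks. In orthonormal coordinates, this gives independent standard Gaussian matrices $G_1,G_2,G_3$ of sizes $m\times N$, $\varepsilon\times(N-m)$ and $m\times(N-r)$. Let $\eta(t)\in\mathbb R^p$ be the concatenation of the log-spectra of $G_j^*\operatorname{diag}(e^{t^{(j)}})G_j$. Taking determinants in the first two blocks gives
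$$\mathbb E\sum_{i\le r}(\eta_i(t)-t_i)=\sum_{i\le r}\psi(N-i+1)=:\psi_r.\tag{4}$$

**Lemma 2.**

(a) There is an integrable $B=B(G)$ such that $|y_i-t_i|\le B$ and $|\eta_i(t)-t_i|\le B$ for $i\le p$. Also $\|\eta(t)-\eta(t')\|_\infty\le\|t-t'\|_\infty$.

(b) For almost every $G$, we have $y-\eta(t)\to0$ as
$$\operatorname{gap}(t):=\min(t_m-t_{m+1},\,t_r-t_{r+1})\to\infty.$$

*Proof.* Let $G_{[p]}$ consist of the first $p$ rows of $G$. The min–max principle gives
$$e^{t_i}\lambda_{\min}(G_{[p]}G_{[p]}^*)\le e^{y_i}\le e^{t_i}\|G\|^2 .$$
Both random factors have integrable logarithms. The same argument applies to each $G_j$. The Lipschitz bound follows from monotonicity of eigenvalues.

For (b), write $G=RG^\circ$, where $G^\circ$ consists of the projected blocks and $R$ is block lower unitriangular. With $D_t=\operatorname{diag}(e^{t_i/2})$, we have $D_tRD_t^{-1}\to I$. So the nonzero singular values of $D_tG$ and $D_tG^\circ$ have ratios tending to one. The blocks of $D_tG^\circ$ have orthogonal row spaces. Its log-squared singular values are therefore the entries of $\eta(t)$, which are in decreasing order once $\operatorname{gap}(t)>2B$. ∎

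For an integrable, decreasingly ordered random vector $\tau\in[0,\infty)^m$, define
$$F(\tau)=I(X';Y')-r\,\mathbb E\sum\tau_j,$$
where $X'$ is isotropic and $I+X'X'^*$ has log-spectrum $\tau$. By Lemma 1, $\mathcal W$ is the supremum of $F(\tau)$ over $\tau$ with at most $M-r$ nonzero entries.

Let $y'$ be the log-spectrum of $G_3^*\operatorname{diag}(e^\tau)G_3$, with $G_3$ independent of $\tau$. Lemma 1 gives
$$F(\tau)=h(y')+\mathbb E\Big[b^{(3)}\cdot y'+L(y')-N\sum\tau_j\Big]-m(N-r)-\log K_{m,N-r}.\tag{5}$$
Empty vectors contribute zero. Direct substitution shows that
$$c=mr+\log K_{m,r}+N\psi_r-TN-\log K_{T,N}+m(N-r)+\log K_{m,N-r}.\tag{6}$$

### Entropy under limits

Let $\nu$ be the law on $\mathbb R^d$ with density $4^{-d}e^{-\|z\|_1/2}$. For integrable $z$,
$$h(z)=-D(P_z\|\nu)+\tfrac12\mathbb E\|z\|_1+d\log4.\tag{7}$$
Lower semicontinuity of divergence and Fatou's lemma yield the following.

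**(U)** Suppose $(z_j,w_j)\Rightarrow(z,w)$ with $\sup_j\mathbb E\|z_j\|_1<\infty$. Suppose $\chi$ is upper semicontinuous and the positive parts of $\chi(z_j,w_j)+\|z_j\|_1/2$ are uniformly integrable. Then
$$\limsup\,[h(z_j)+\mathbb E\chi(z_j,w_j)]\le h(z)+\mathbb E\chi(z,w).$$

For the opposite direction we use the monotonicity in Lemma 1. Put $L_\delta(y)=2\sum_{i<j}\log(1-e^{y_j-y_i-\delta})$.

**Lemma 3.** Along a sequence of inputs, suppose $\mathbb E\|y-\hat y\|_1\to0$, where each $\hat y$ has finite entropy. Then for every $\delta>0$,
$$h(y)+\mathbb EL(y)\ge h(\hat y)+\mathbb EL_\delta(y)-C\delta-o(1),$$
where $C$ depends only on $T$ and $N$.

*Proof.* Quantize coordinatewise by $[y]=\lfloor y/\delta+\theta\rfloor$. Averaging over $\theta\in[0,1)^p$ shows that some $\theta$ gives
$$\mathbb E\|[y]-[\hat y]\|_1\le\mathbb E\|y-\hat y\|_1/\delta\to0.$$
The integer vector $[y]-[\hat y]$ then has entropy $o(1)$. Hence
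$$h(\hat y)\le H([\hat y])+p\log\delta\le H([y])+p\log\delta+o(1).$$

Let $P$ be the probability mass function of $[y]$, and let $d=(3,6,\dots,3p)$. Every point $y''$ of the cell $[y]-d$ satisfies
$$(3i-1)\delta<y_i-y''_i<(3i+1)\delta.$$
Thus $y''$ is ordered, $f(y'')\ge f(y)$, $L(y'')\ge L_\delta(y)$ and $b\cdot y''\ge b\cdot y-C\delta$. It follows that
$$P([y]-d)\ge\delta^pf(y)\,e^{b\cdot y+L_\delta(y)-C\delta}.$$
By Gibbs' inequality,
$$H([y])\le-\mathbb E\log P([y]-d)\le h(y)+\mathbb EL(y)-\mathbb EL_\delta(y)-p\log\delta+C\delta .$$
Combine the two entropy bounds. ∎

## 3. The converse

Put $\Lambda(\rho)=mr\ell+\varepsilon\log\ell+c$. For any finite-energy input, define
$$\mathcal E_\rho(X)=I(X;Y)-\frac Ns\,\mathbb E\|X\|_F^2+mr-\Lambda(\rho).$$
Since $NT\rho/s=mr$, we have $TC_M-\Lambda\le\sup_X\mathcal E_\rho(X)$. Averaging over $Q$ bounds $TR_M-\Lambda$ by the same supremum restricted to independent columns.

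**Proposition 4.** For $\ell\ge1$, $\mathcal E_\rho$ is uniformly bounded above. Suppose it is bounded below along a sequence of inputs with $\rho\to\infty$. Then, along a subsequence, $\Delta(X)$ is bounded, $\operatorname{gap}(t)\to\infty$ in probability, $t^{(3)}\Rightarrow\tau$ with $\tau$ integrable, and
$$\limsup\,[\mathcal E_\rho(X)+\Delta(X)]\le F(\tau).$$

*Proof.* Rescale the blocks by
$$z^{(1)}=y^{(1)}-\ell,\qquad z^{(2)}=y^{(2)}/\ell,\qquad z^{(3)}=y^{(3)}.$$
We have $\sum_{i\le m}a_i=mr$, and $a_r=0$ for odd $T$. Also $\mathbb E\sum e^{y_i}=N(T+\mathbb E\|X\|_F^2)$. So (3) becomes
$$\mathcal E_\rho+\Delta=h(z)+\mathbb E\Psi+mr-TN-\log K_{T,N}-c+NT/s,\tag{8}$$
where
$$\Psi=\sum_{i\le p}\big[a_iz_i-e^{y_i-\ell}+N(y_i-t_i)\big]+L(y)-N\sum_{i>p}t_i .$$

*Compactness.* We bound each block separately.

- In block 1, $a_i\ge1$, so $a_iz_i-e^{z_i}\le C-|z_i|$.
- In block 2, $z_r\ge-B/\ell$, so $-\frac12e^{\ell(z_r-1)}\le C+B-|z_r|$.
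- In block 3, $a_i\le-1$ and $z_i\ge-B$, so $a_iz_i\le CB-|z_i|$.

Together with (7) and Lemma 2(a), these give
$$\mathcal E_\rho+\Delta+D(P_z\|\nu)+\mathbb E\Big[\tfrac12\|z\|_1+\sum_{i>p}t_i+\tfrac\varepsilon2e^{\ell(z_r-1)}\Big]\le C.$$
This proves the uniform upper bound. Along the given sequence, every nonnegative term on the left is bounded. Pass to a subsequence on which $(z,t^{(3)})$ converges in law. The limit is integrable, and the limit of $z$ has a density.

For odd $T$, the bound $z_r\ge-B/\ell$ and the exponential moment make $z_r$ uniformly integrable and confine its limit to $[0,1]$. Having a density, that limit lies in $(0,1)$ almost surely. For either parity of $T$, Lemma 2(a) now gives $\operatorname{gap}(t)\to\infty$ in probability. Lemma 2(b) and domination give $\mathbb E\|y-\eta(t)\|_1\to0$.

*The limit.* In (8), use $h(z)\le\sum_jh(z^{(j)})$. Discard the terms $-e^{y_i-\ell}$ with $i>m$ and the terms of $L$ joining different blocks, all of which are nonpositive. Four contributions remain.

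1. By (2) for an $m\times r$ matrix and Gibbs' inequality,
$$h(z^{(1)})+\mathbb E\Big[a^{(1)}\cdot z^{(1)}+L(z^{(1)})-\sum_{i\le m}e^{z_i}\Big]\le\log K_{m,r}.$$
2. By (U), $\limsup h(z^{(2)})\le0$, because a law on $[0,1]$ has entropy at most zero.
3. By (4), $N\,\mathbb E\sum_{i\le r}(y_i-t_i)\to N\psi_r$.
4. We have $(z^{(3)},t^{(3)})\Rightarrow(y',\tau)$. The block 3 bound allows us to apply (U). By (5),
$$\limsup\Big\{h(z^{(3)})+\mathbb E\Big[b^{(3)}\cdot z^{(3)}+L(z^{(3)})-N\sum_{i>r}t_i\Big]\Big\}\le F(\tau)+m(N-r)+\log K_{m,N-r}.$$

Add these and use (6). ∎

## 4. Achievability and proof of Theorem 1

Let $V_0$ be the upper-left $m\times r$ corner of an $N\times N$ Haar unitary matrix, and put $\Theta=V_0V_0^*$. Then $\Theta\preceq I$ and $\mathbb E\operatorname{tr}\Theta=mr/N$.

By polar decomposition, for independent $G_1$ and $V_0$, the matrix $(G_1G_1^*)^{1/2}V_0$ has the law of the first $r$ columns of $G_1$. Hence the log-spectrum $\vartheta$ of $\Theta$ is integrable. By unitary invariance, the log-spectrum of $G_1^*\operatorname{diag}(e^\vartheta)G_1$ has density (2) for an $m\times r$ matrix.

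Let $U$ be uniform on $[0,1]$, and let $\zeta$ be any integrable real variable. Take $\Theta,U,\zeta,\tau$ independent and set
$$\hat t=(\ell+\vartheta;\ \ell U+\zeta;\ \tau),$$
omitting the middle entry for even $T$.

**Proposition 5.** If isotropic inputs satisfy $\mathbb E\|t-\hat t\|_1\to0$ as $\rho\to\infty$, then
$$\liminf\,[I(X;Y)-\Lambda(\rho)]\ge F(\tau).$$

*Proof.* Put $\hat y=\eta(\hat t)$. The gaps diverge in probability, so Lemma 2 gives $\mathbb E\|y-\hat y\|_1\to0$.

Each summand of $L_\delta$ is a bounded Lipschitz function of $y_i-y_j\ge0$. It vanishes at infinity and dominates the corresponding summand of $L$. The blocks of $\hat y$ are independent. Lemma 3, followed by $\delta\downarrow0$, therefore gives
$$h(y)+\mathbb EL(y)\ge\sum_{j=1}^3\big[h(\hat y^{(j)})+\mathbb EL(\hat y^{(j)})\big]-o(1).$$

The Wishart law of $\hat y^{(1)}-\ell$ gives
$$h(\hat y^{(1)})+\mathbb E\big[a^{(1)}\cdot\hat y^{(1)}+L(\hat y^{(1)})\big]=mr\ell+mr+\log K_{m,r}.$$
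For odd $T$, $\hat y^{(2)}$ is $\ell U$ plus an independent variable, so its entropy is at least $\log\ell$. The third block is described by (5). Substitute these facts into (3), and use (4) and (6). ∎

Our inputs will have mean energy at most $T\rho(1+o(1))$. This suffices, because designing for $\rho/(1+\delta)$ changes $\Lambda$ by $mr\log(1+\delta)+o(1)$, with $\delta>0$ arbitrary.

### Proof of Theorem 1

*The expansion.* Proposition 4 gives $\limsup(TC_M-\Lambda)\le\mathcal W$, since its limit $\tau$ has at most $M-r$ nonzero entries.

Conversely, fix such a $\tau$ and take $\zeta=0$. Obtain $t$ from $\hat t$ by capping the entries of $\tau$ at $\ell/2$, taking positive parts, and sorting. An isotropic $M$-antenna input realizes this $t$. Its mean energy is at most
$$s\,\mathbb E\operatorname{tr}\Theta+s/\ell+m\sqrt s=T\rho(1+o(1)).$$
Almost surely, $t=\hat t$ for large $\rho$. Both vectors lie within sup-distance $\|\vartheta\|_\infty+\tau_1$ of $(\ell,\dots,\ell;\ell U;0,\dots,0)$. Dominated convergence and Proposition 5 give $\liminf(TC_M-\Lambda)\ge F(\tau)$.

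Since $\log\ell=\log\log\rho+o(1)$, the expansion follows. The uniform bound in Proposition 4 shows that $\mathcal W<\infty$.

*Positivity.* If $\min(M,N)=r$, the reduced channel carries no information and $\mathcal W=0$. Otherwise, let $X'$ be a fixed rank-one signal of energy $\alpha$ with probability $\theta$, and zero otherwise. Lower semicontinuity of divergence gives
$$\liminf_{\theta\downarrow0}I(X';Y')/\theta\ge(N-r)\big(\alpha-\log(1+\alpha)\big).$$
This exceeds $r\log(1+\alpha)$ for large $\alpha$, so $\mathcal W>0$.

*Formula (1).* Put $n=N-r\ge m$, $W=G_3G_3^*/n$ and $z=y'-\log n$. Then $\sum z_j=\sum\tau_j+\log\det W$. By (5) and Stirling's formula, uniformly in $\tau$,
$$F(\tau)=\mathcal J(z)+\frac{m^2}2\log\frac Ne-\frac m2\log2\pi-\sum_{j\le m}\log(j-1)!+o(1),$$
where $\mathcal J(z)=h(z)+\mathbb E[a^{(3)}\cdot z+L(z)]$.

Over laws on $z_1>\dots>z_m\ge0$, Gibbs' inequality gives
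$$\max\mathcal J=\log\int e^{a^{(3)}\cdot z+L(z)}dz=\sum_{j\le m}\log\frac{((j-1)!)^2\,(r-j)!}{(T-j)!}.$$
The last equality is Selberg's integral with parameters $(r-m+1,1,1)$, after substituting $x_j=e^{-z_j}$.

We have $\|z-\tau\|_\infty\le\|\log W\|\to0$ in $L^1$. If $\mathcal J(z)$ stays bounded below, (7) bounds $\mathbb E\|z\|_1$, and every limit of $z$ is nonnegative. Thus (U) gives the upper bound in (1).

For the lower bound, give $\tau$ the maximizing law. Let $\Sigma'$ be unitarily invariant with log-spectrum $\tau$. Then $z$ has the law of the log-spectrum of the unitarily invariant matrix $W^{1/2}\Sigma'W^{1/2}$. By the Hermitian eigenvalue Jacobian, that matrix has entropy $\mathcal J(z)+T\,\mathbb E\sum z_j$, up to a constant depending only on $m$. The same formula holds for $\Sigma'$ and $\tau$. Conditioning on $W$ gives
$$h(W^{1/2}\Sigma'W^{1/2})\ge h(\Sigma')+m\,\mathbb E\log\det W.$$
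Hence $\mathcal J(z)\ge\mathcal J(\tau)-r\,\mathbb E\log\det W\ge\mathcal J(\tau)$. ∎

## 5. Reducing the multiuser problem

Now let $T\in\{2,3\}$, so $m=1$ and $r=T-1$. Let $n=N-r\ge1$ and $\xi=\log\Gamma_n-\psi(n)$, where $\Gamma_n$ is a unit-scale Gamma variable of shape $n$. Thus $\mathbb E\xi=0$.

The received energy is a sufficient statistic in the reduced channel. So, with $\xi$ independent of everything else,
$$F(\tau)=J(\tau)-h(\xi)-\log r,\qquad J(\tau):=h(\tau+\xi)-r\,\mathbb E\tau+\log r .$$

Let $\omega$ be the uniform law on unit vectors of $\mathbb C^T$ modulo phase. Define
$$J_1=\sup\Big\{J(\tau)-D(P_{\tau+\xi,u}\|P_{\tau+\xi}\otimes\omega)\Big\},\qquad \tau=\log(1+|u^*x|^2).$$
Here the direction $u$ and the vector $x$ are independent, with arbitrary laws subject to $\mathbb E\tau<\infty$. Also define
$$J_2=\sup J(\tau),\qquad\tau=\log(1+|u^*x|^2+|u^*x'|^2).$$
Here $u$ is fixed, and $x,x'$ are independent and isotropic, with $\mathbb E\log(1+\|x\|^2+\|x'\|^2)<\infty$.

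**Proposition 6.** $\displaystyle\liminf_{\rho\to\infty}T(R_{T+1}-R_T)\ge J_2-J_1$.

*Proof.* We first record an elementary estimate. Suppose $\Sigma=I+S_0+S_1$, where $S_0,S_1\succeq0$ and $S_0$ has eigenvalues $\mu_1\ge\dots\ge\mu_r\ge\mu_T=0$. Let $u$ and $u_0$ be bottom eigendirections of $\Sigma$ and $S_0$. Rayleigh quotients give
$$1+u^*S_1u\le e^{t_T}\le1+u_0^*S_1u_0,\qquad\mu_r\sin^2\angle(u,u_0)\le e^{t_T}.\tag{9}$$

*Upper bound for $T$ users.* Take inputs with independent columns $x_1,\dots,x_T$ along which $\mathcal E_\rho$ approaches its largest possible limit. Apply Proposition 4.

Let $v$ be the bottom eigendirection of $YY^*$. Since $N\ge T$, we have $YY^*\succeq e^{-B}\Sigma$. Hence
$$\sin^2\angle(u,v)\le e^{t_T-t_r+2B}\to0$$
in probability. Along a subsequence, $(y_T-\psi(n),v)\Rightarrow(\tau+\xi,u)$, where $u$ now also denotes the limiting direction.

The bottom eigendirection of $\tilde Y\tilde Y^*$ is uniform and independent of the eigenvalues. Data processing and lower semicontinuity give
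$$D(P_{\tau+\xi,u}\|P_{\tau+\xi}\otimes\omega)\le\liminf\Delta(X)<\infty.\tag{10}$$
In particular, the limiting $u$ has a density with respect to $\omega$.

We claim that some user is tight. Pass to a joint limit that also includes each user's norm in $[0,\infty]$ and direction $e_k$. These pairs remain independent across users. Since $|u^*x_k|^2\le e^{t_T}$, an infinite limiting norm forces $u\perp e_k$.

Suppose all $T$ norms are infinite with positive probability, and condition on this event. The $e_k$ remain independent, and $u$ still has a density. No $e_k$ has an atom, because $u$ is orthogonal to any fixed vector with probability zero. So when $T=3$, we have $e_1\ne e_2$ almost surely. For both values of $T$, the direction $u$ is then determined by $e_1,\dots,e_{T-1}$, and is independent of $e_T$. This gives $\Pr(u\perp e_T)=0$, a contradiction.

By independence, some user has an almost surely finite limiting norm. Relabel so that $x_T\Rightarrow x$, modulo phase. Apply (9) with $S_1=x_Tx_T^*$, choosing $u_0$ as a function of the other users. By Weyl's inequality,
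$$\mu_r\ge e^{t_r}-1-\|x_T\|^2\to\infty$$
in probability, so $\angle(u,u_0)\to0$. Thus in the limit $u$ is independent of $x$, and $\tau=\log(1+|u^*x|^2)$. Proposition 4 and (10) give
$$\limsup\,(TR_T-\Lambda)\le J_1-h(\xi)-\log r.\tag{11}$$

*Lower bound for $T+1$ users.* Use $r$ independent isotropic strong users. Take $\|x_1\|^2=s\Theta$ and, if $T=3$, $\|x_2\|^2=s^U$. The other two users send any pair $x,x'$ allowed in $J_2$, except that each stays silent when its own energy exceeds $\sqrt s$. The total mean energy is $T\rho(1+o(1))$.

Let $S_0=\sum_{k\le r}x_kx_k^*$ and $\tau=\log(1+|u_0^*x|^2+|u_0^*x'|^2)$. By isotropy, $\tau$ is independent of the strong users.

For $T=2$ we have $\mu_1=s\Theta$, and we set $\zeta=0$. For $T=3$, set $\zeta=\log\sin^2\angle(x_1,x_2)$, which is integrable. In that case
$$s\Theta\le\mu_1\le s\Theta+s^U,\qquad\mu_1\mu_2=s\Theta\,s^Ue^\zeta.$$
In both cases, for $i\le r$ and $s\ge1$,
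$$|\log\mu_i-\hat t_i|\le\log(1+s^{U-1}/\Theta),\qquad\mu_i\ge\Theta e^\zeta/2,$$
and $\mu_i\to\infty$ almost surely.

Put $w=1+\|x\|^2+\|x'\|^2$. Weyl's inequality gives $0\le t_i-\log\mu_i\le\log(1+w/\mu_i)$. By (9), $t_T\to\tau$ almost surely and $0\le t_T\le\log w$. Dominated convergence gives $\mathbb E\|t-\hat t\|_1\to0$. Proposition 5 yields
$$\liminf\,(TR_{T+1}-\Lambda)\ge J_2-h(\xi)-\log r.$$
Subtract (11). ∎

## 6. Two weak users beat one

We now let $n\to\infty$ and put $\sigma=n^{-1/2}$. Constants in this section do not depend on $n$.

Let $\varphi$ and $\Phi$ be the standard normal density and distribution function. The density $\varphi_n$ of $\xi/\sigma$ is strictly log-concave. By Stirling's formula it converges locally uniformly to $\varphi$. Log-concavity then gives $\varphi_n(z)\le Ce^{-|z|}$ for large $n$.

Define $A>0$ and $A_n>0$ by
$$\int\varphi\log(\Phi+A\varphi)=0,\qquad\int\varphi_n\log(\Phi+A_n\varphi)=0.$$
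As a function of its parameter, each integral increases strictly and continuously from a negative value to $+\infty$. So the roots exist and are unique. The logarithms are $O(1+z^2)$ for bounded parameters, and dominated convergence gives $A_n\to A$.

Put $q=\Phi+A\varphi$ and $q_n=\Phi+A_n\varphi$. Define
$$k(v)=\int\varphi(z-v)\log q(z)\,dz,\qquad k_n(v)=\int\varphi_n(z-v)\log q_n(z)\,dz .$$
Then $k_n\to k$ locally uniformly, and $k(0)=k_n(0)=0$.

**Both $k$ and $k_n$ are positive on $(0,\infty)$.** The ratio $(1-\Phi)/\varphi$ decreases strictly from $\infty$ to $0$. Hence $\log q_n$ changes sign exactly once, from negative to positive, at some $z_0$. For $v>0$, the ratio $\lambda(z)=\varphi_n(z-v)/\varphi_n(z)$ is strictly increasing. Therefore
$$k_n(v)=\int\varphi_n(z)\,[\lambda(z)-\lambda(z_0)]\log q_n(z)\,dz>0.$$
The same proof applies to $k$.

Also $k(v)\to0$ as $v\to\infty$. By Fubini's theorem and the choice of $A$,
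$$\kappa:=\int_0^\infty k(v)\,dv=\int\Phi\log q=\int q\log q\in(0,\infty).$$

**Proposition 7.** $\displaystyle\limsup_{n\to\infty}\frac{J_1}{r\sigma}\le A-\kappa$.

*Proof.* **Step 1: a duality identity.** Consider the probability density
$$g_n(y)=\frac{re^{-ry}q_n(y/\sigma)}{e^{r^2\sigma^2/2}(1+r\sigma A_n)}.$$
For a pair $(u,x)$ in the definition of $J_1$, put $D_n=D(P_{\tau+\xi,u}\|g_n\otimes\omega)$. Expanding $\log g_n$ and using $\mathbb E\xi=0$ shows that the objective equals
$$\tfrac12r^2\sigma^2+\log(1+r\sigma A_n)-\mathbb E\,k_n(\tau/\sigma)-D_n.\tag{12}$$

Take a sequence of pairs approaching the limsup. We may assume that (12) is at least $-C\sigma$, since otherwise there is nothing to prove. As $k_n\ge0$, this forces $D_n=O(\sigma)$. It remains to show, along a subsequence, that
$$\liminf\frac{\mathbb E\,k_n(\tau/\sigma)}{r\sigma}\ge\kappa.\tag{13}$$

**Step 2: the weak user is spread over directions.** The density $g_n$ converges to the exponential density of rate $r$, and $\xi\to0$ in probability. Pinsker's inequality gives $(\tau,u)\Rightarrow\operatorname{Exp}(r)\otimes\omega$, and $P_u\to\omega$ in total variation.

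Let $u'\sim\omega$ be independent of $x$. The laws of $(u,x)$ and $(u',x)$ differ by $o(1)$ in total variation. Hence
$$(|u'^*x|^2,u')\Rightarrow\Pi\otimes\omega,\qquad\Pi((\alpha,\infty))=(1+\alpha)^{-r}.\tag{14}$$

The variable $|u'^*x|^2$ has the law of $\|x\|^2\beta$, where $\beta$ is independent with density $r(1-\beta)^{r-1}$ on $[0,1]$. So $x$ is tight, and we may assume $x\Rightarrow x_\infty$.

By (14), $|e^*x_\infty|^2$ has law $\Pi$ for almost every direction $e$. By continuity, this holds for every $e$. Since $\Pi$ has no atom at zero and the space of directions is compact,
$$\delta_n:=\sup_e\Pr\big(|e^*x|^2\le\sqrt\sigma\big)\to0.\tag{15}$$

**Step 3: the density near zero cannot be depleted.** Fix an interval $\mathcal I=[v_1,v_2)$ with $0<v_1<v_2<\infty$. Put
$$\chi_n(e)=\Pr\big(\log(1+|e^*x|^2)\in\sigma\mathcal I\big),\qquad p_n=\int\chi_n\,d\omega.$$
On $(0,\infty)$, the variable $\|x\|^2\beta$ has a nonincreasing density. So for fixed $\alpha>0$ and large $n$,
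$$p_n\ge\sigma|\mathcal I|\,\alpha^{-1}\Pr\big(\alpha\le\|x\|^2\beta\le2\alpha\big).$$
Use (14) and then let $\alpha\downarrow0$. This gives $\liminf p_n/(r\sigma)\ge|\mathcal I|$.

Let $f_n=dP_u/d\omega$. The inequality $f\log f-f+1\ge(1-f)_+^2/2$ gives $\int(1-f_n)_+^2\,d\omega\le2D_n$. Also $\chi_n\le\delta_n$ for large $n$. By Cauchy–Schwarz,
$$\Pr(\tau/\sigma\in\mathcal I)=\int\chi_nf_n\,d\omega\ge p_n-\sqrt{2D_n\delta_np_n}=p_n(1-o(1)).$$
The last step uses (15) and $D_n/p_n=O(1)$.

Since $k_n\ge0$ and $k_n\to k$ locally uniformly, lower Riemann sums give (13). ∎

**Proposition 8.** $\displaystyle\liminf_{n\to\infty}\frac{J_2}{r\sigma}>A-\kappa$.

*Proof.* Fix $d>0$ and $\theta\in(0,1)$, to be chosen below independently of $n$. Use these two weak users:

- The first is silent with probability $r\sigma A$. Otherwise it sends $g/\sqrt{\Gamma_r}$, with $g\sim\mathcal{CN}(0,I_T)$ independent of $\Gamma_r$. When it is active, $|u^*x|^2$ has law $\Pi$.
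- The second sends a uniformly directed vector of energy $\sigma d$ with probability $\theta$, and is otherwise silent. Thus $|u^*x'|^2=\sigma S$, where $S=d\beta$ with probability $\theta$ and $S=0$ otherwise.

**Step 1: the limiting rate.** Put $S_n=\sigma^{-1}\log(1+\sigma S)$. Given $S$, the variable $\tau$ has an atom of mass $r\sigma A$ at $\sigma S_n$. At points $v>\sigma S_n$ it has density
$$(1-r\sigma A)\,re^{-rv}(1-\sigma Se^{-v})^{-r-1}=re^{-rv}(1+O(\sigma)),$$
uniformly in $v$ and $S$.

Write the density of $\tau+\xi$ as $re^{-ry}\,\tilde q_n(y/\sigma)$, and put $\tilde\varphi_n(z)=e^{r\sigma z}\varphi_n(z)$. Convolution gives
$$\tilde q_n(z)=(1+O(\sigma))\,\mathbb E\Big[A\tilde\varphi_n(z-S_n)+\int_{-\infty}^{z-S_n}\tilde\varphi_n\Big].$$
We have $\int\tilde\varphi_n=1+O(\sigma)$ and $0\le S_n\le d$. Consequently
$$\tilde q_n(z)\to\tilde q(z):=\mathbb E\,q(z-S),\qquad|\tilde q_n(z)-\mathbf 1_{z>0}|\le Ce^{-|z|/2}+C\sigma\mathbf 1_{z>0}.\tag{16}$$

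Since $\mathbb E\xi=0$, we have $J(\tau)=-\mathbb E\log\tilde q_n((\tau+\xi)/\sigma)$. Normalization gives $\int e^{-r\sigma z}(\tilde q_n-\mathbf 1_{z>0})\,dz=0$. Hence
$$\frac{J(\tau)}{r\sigma}=\int e^{-r\sigma z}\big[\tilde q_n-\tilde q_n\log\tilde q_n-\mathbf 1_{z>0}\big]dz .$$

On $z<0$, (16) gives an integrable dominating function. On $z>0$, the bracket has absolute value at most $(\tilde q_n-1)^2\le Ce^{-z}+C\sigma^2$. The weighted integral of the $\sigma^2$ term is $O(\sigma)$. Therefore
$$\frac{J(\tau)}{r\sigma}\to\mathcal H(\tilde q):=\int\big[\tilde q-\tilde q\log\tilde q-\mathbf 1_{z>0}\big]dz .$$

**Step 2: strict improvement.** Since $\int(\Phi-\mathbf 1_{z>0})=0$, we have $\mathcal H(q)=A-\kappa$.

Write $\tilde q=q+\theta(\bar q-q)$, where $\bar q(z)=\mathbb E\,q(z-d\beta)$. The inequality $x\log(x/q)-x+q\le(x-q)^2/q$ gives
$$\mathcal H(\tilde q)-\mathcal H(q)\ge\theta\Big[\kappa-\int\bar q\log q\Big]-\theta^2\int\frac{(\bar q-q)^2}{q}.\tag{17}$$
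The last integral is finite. On $z\le0$, $q$ is increasing and integrable, so $0\le\bar q\le q$. On $z>0$, we have $q\ge1/2$, and $\bar q-q$ has a Gaussian tail.

Finally, by bounded convergence,
$$\int\bar q\log q=\mathbb E\Big[A\,k(d\beta)+\int_{d\beta}^\infty k(v)\,dv\Big]\longrightarrow0\qquad(d\to\infty).$$
Choose $d$ so that this is less than $\kappa/2$. Then (17) is strictly positive for sufficiently small $\theta$. ∎

### Proof of Theorem 2

By Propositions 7 and 8, there is $\gamma'>0$ such that $J_2-J_1\ge\gamma'/\sqrt n$ for all large $n$. Since $n=N-r\le N$, Proposition 6 gives the theorem with $\gamma=\gamma'/T$.

The sum capacity $R_M$ is nondecreasing in $M$. So for large $N$ and all sufficiently large $\rho$, no system with at most $T$ users attains the sum capacity of $T+1$ users. ∎
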